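\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Strong convergence to the generalized master fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ebron, Dahlqvist and Gabriel proved that every free planar Markovian holonomy field is the limit in non-commutative distribution of $U(N)$-valued holonomy fields. We prove that this convergence is strong, for every L\'evy measure and all rectifiable loops, although fields with jumps are discontinuous in operator norm. The probabilities $p_N$ that a norm deviates from its limit tend to zero and satisfy $\sum p_N/N<\infty$. In the presence of jumps, the weight $1/N$ cannot be replaced by $N^{-\gamma}$ with $\gamma<1$, whichever invariant L\'evy processes are used to build the approximating fields. We also prove that Wilson loops converge almost surely.
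\end{abstract}

\tableofcontents

\section{Introduction}

The Yang--Mills measure on the plane attaches a random unitary matrix to each loop. Singer \cite{Si} conjectured that its large $N$ limit, the \emph{master field}, is an object of free probability. This limit was constructed by Anshelevich and Sengupta \cite{AS} and by L\'evy \cite{Le17}, who proved convergence for all rectifiable loops. The Brownian motion underlying the theory can be replaced by any conjugation-invariant L\'evy process \cite{Le10,Ga}. C\'ebron, Dahlqvist and Gabriel \cite{CDG} classified the corresponding free objects, the \emph{free planar Markovian holonomy fields}. Their main theorem, which uses the matrix model of \cite{Ce}, says that each of them is a limit of $U(N)$-valued fields, in the sense that normalized traces converge in probability.

Normalized traces do not detect outlying eigenvalues. \emph{Strong convergence}, first established by Haagerup and Thorbj{\o}rnsen for Gaussian matrices \cite{HT}, requires in addition that the operator norms of all polynomials converge. It holds for Haar unitaries \cite{CM} and for Brownian motions on the unitary and general linear groups \cite{CDK,BCC}. In particular, \cite{CDK} covers the Yang--Mills field on a fixed finite graph.

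Our main result, Theorem~\ref{th:strong}, is that every free planar Markovian holonomy field is a strong limit on all rectifiable loops. The difficulty lies in passing from finite graphs to general loops. By \cite[Theorem 2.3]{CDG}, a field with jumps is \emph{not} continuous in operator norm: a modification of a loop, however small, can change its holonomy by a quantity of order one. So a loop cannot be replaced by a nearby polygon. Theorem~\ref{th:sharp} shows that our control of the exceptional probabilities is optimal on the scale of powers of $N$. In particular, strong convergence can fail almost surely for independent fields. Traces behave better: by Theorem~\ref{th:as} they converge almost surely. Together with Remark~\ref{rem:ab}, this answers the question raised in \cite[Remark 4.2]{CDG}.

The proof rests on an abelianization estimate. Up to an error in norm proportional to its length, the holonomy of a short loop is the identity plus a sum of rank-one matrices, one for each significant jump. The estimate is invariant under area-preserving linear maps, so it improves for nearly straight arcs. We cut the plane into thin cells aligned with the loops and apply it in each cell. The idea of choosing a lasso basis in which the complexity of a loop is controlled by its length is due to L\'evy \cite{Le17}.

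Section~\ref{s:def} contains the definitions and the statements. Section~\ref{s:words} deals with words in independent L\'evy processes, and Section~\ref{s:reg} provides a supply of strongly convergent matrices. Theorems~\ref{th:strong} and~\ref{th:as} are proved in Section~\ref{s:conv}, and Theorem~\ref{th:sharp} in Section~\ref{s:opt}.

\section{Definitions and main results}\label{s:def}

We write $\tr=\frac1N\Tr$, $\|A\|$ for the operator norm, and $\|A\|_2=(\tr A^*A)^{1/2}$. In a tracial non-commutative probability space $(\mathcal A,\tau)$ we set $\|a\|=\lim_k\tau((a^*a)^k)^{1/2k}$. The area of $F$ is $|F|$ and the length of $l$ is $\ell(l)$. Outside Section~\ref{s:opt}, $C$ denotes an absolute constant. The index $N$ is usually omitted.

\subsection{L\'evy processes with rank-one jumps}

Let ${\sf L}_0$ be the set of rectifiable loops based at the origin. Loops converge if they converge uniformly, up to reparametrization, and their lengths converge. A free planar Markovian holonomy field is a multiplicative family $(h_l)_{l\in{\sf L}_0}$ of unitaries of $(\mathcal A,\tau)$ which is continuous in distribution, invariant under area-preserving Lipschitz homeomorphisms, and free over Jordan domains with disjoint interiors. By \cite[Theorem 2.2]{CDG}, these fields are classified by triplets $\theta=(\alpha,b,v)$, where $\alpha\in\mathbb R$, $b\ge0$ and $v$ is a L\'evy measure on the unit circle $\U$. We write $\zeta=e^{i\vt}\in\U$ with $|\vt|\le\pi$, and put
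\[
K=1+|\alpha|+b+\int\vt^2\,dv<\infty .
\]

For a unit vector $u\in\C^N$ let $g_{\zeta,u}=I+(\zeta-1)uu^*$, and let $du$ be the uniform probability on the sphere. Let $(X_a)$ be an orthonormal basis of $\mathfrak u(N)$ for $N\Tr(X^*X')$, and $\partial_Xf(y)=\frac d{ds}f(ye^{sX})|_{s=0}$. The L\'evy process $Y$ on $U(N)$ used in \cite{Ce,CDG} has generator
\begin{multline*}
Lf(y)=\alpha\,\partial_{iI}f(y)+\frac b2\sum_a\partial_{X_a}^2f(y)\\
+N\iint\big[f(yg_{\zeta,u})-f(y)-\sin\vt\;\partial_{iuu^*}f(y)\big]\,du\,dv(\zeta).
\end{multline*}
Let $\mu_\theta$ be the law of $Y_1$, so that $Y_t$ has law $\mu_{t\theta}$. It is invariant under conjugation, and its Fourier coefficients are exponentials of linear functions of $\theta$. Hence $\mu_\theta*\mu_{\theta'}=\mu_{\theta+\theta'}$. From $\E\tr Y_t=\exp t(i\alpha-b/2-\int(1-\cos\vt)dv)$ we get
\begin{equation}\label{eq:L2}
\E\|Y_t-I\|_2^2\le2Kt .
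\end{equation}

We shall often extract jumps. Let $\mathcal L\subset[0,a]\times\U$ be a finite union of products of an interval and a set of finite $v$-measure. The jumps $g_x=g_{\zeta_x,u_x}$ of $Y$ whose time and eigenvalue lie in $\mathcal L$ form a Poisson process of intensity $N\,ds\,dv\,du$. Listing them chronologically, we have
\begin{equation}\label{eq:extract}
Y_a=Z\,g_1\cdots g_m,\qquad Z\text{ independent of these jumps, with law }\mu_{a\theta-\theta(\pi)}.
\end{equation}
Here $\pi=1_{\mathcal L}\,ds\,dv$, and $\theta(\pi)$ is the triplet with drift $\int\sin\vt\,d\pi$, no Brownian part, and L\'evy measure the $\zeta$-marginal of $\pi$ on $\U\setminus\{1\}$. Indeed, $Y$ is obtained by interlacing these jumps with independent conjugation-invariant increments \cite{Li}. Moving the jumps to the right conjugates those increments, which does not change their conditional law. The same argument applies to any conjugation-invariant L\'evy process and any invariant set of jumps of finite intensity.

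\subsection{Planar Markovian holonomy fields}

Let $(H_l)_{l\in{\sf L}_0}$ be the $U(N)$-valued field associated with $Y$ in \cite{Ga} and \cite[Section 3.2]{CDG}. Transposing all matrices, and passing to the opposite algebra in the limit, we may use the convention $H_{ll'}=H_lH_{l'}$. The field is continuous in probability and ignores polygonal backtracking. It has the following two properties.

\begin{description}
\item[Lasso rule.] Take a finite planar graph containing the base point, and a spanning tree. The lasso of a bounded face $F$ follows the tree to a chosen vertex of $F$, goes anticlockwise around $F$, and returns. The lassos freely generate the fundamental group. Their holonomies are independent, with laws $\mu_{|F|\theta}$.
\item[Independence.] If two simple loops of ${\sf L}_0$ have disjoint interiors, the holonomies of the loops contained in the two closed domains form independent families.
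\end{description}
By translation we get a field based at any point $o$, also denoted by $H$. If $t$ is a simple polygonal path from $o$ to $o'$, then $(H_{tct^{-1}})_c$ has the law of the field based at $o'$, as one sees by putting $t$ in the spanning tree. We call this a \emph{change of base point}.

The main theorem of \cite{CDG} states that
\begin{equation}\label{eq:CDG}
\tr H_l\longrightarrow\tau(h_l)\quad\text{in probability, for every }l\in{\sf L}_0 .
\end{equation}

\subsection{Main results}

\begin{definition}
A sequence of events $E=(E_N)$ is \emph{negligible} if
\[
\mathcal S(E):=\sum_{k\ge0}\ \max_{2^k\le N<2^{k+1}}\Pb(E_N)<\infty .
\]
\end{definition}

This implies that $\Pb(E_N)\to0$, that $\sum\Pb(E_N)/N<\infty$, and that $\Pb(E_N)$ is summable along every lacunary sequence of dimensions.

\begin{theorem}\label{th:strong}
Let $h$ be any free planar Markovian holonomy field, and let $H^{(N)}$ be the fields above. For all $l_1,\dots,l_k\in{\sf L}_0$, every non-commutative $*$-polynomial $P$ and every $\eps>0$, the events
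\[
\Big|\,\big\|P(H^{(N)}_{l_1},\dots,H^{(N)}_{l_k})\big\|-\big\|P(h_{l_1},\dots,h_{l_k})\big\|\,\Big|>\eps
\]
are negligible. In particular $H^{(N)}$ converges strongly to $h$ in probability, and each finite family of holonomies converges strongly almost surely along every lacunary sequence of dimensions, for any coupling.
\end{theorem}

Thus the spectrum of $H_l$ converges in probability, for the Hausdorff distance, to the support of the distribution of $h_l$. For traces no subsequence is needed. In the Brownian case the next result follows from the estimates of \cite{Le17}.

\begin{theorem}\label{th:as}
For every $l\in{\sf L}_0$ and $\eps>0$, one has $\sum_N\Pb(|\tr H^{(N)}_l-\tau(h_l)|>\eps)<\infty$. Hence \eqref{eq:CDG} holds almost surely, for any coupling.
\end{theorem}

For norms, no choice of the approximating L\'evy processes gives such a statement.

\begin{theorem}\label{th:sharp}
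Assume $v\ne0$. Let $H^{(N)}$ be the fields associated with \emph{arbitrary} conjugation-invariant L\'evy processes on $U(N)$, and suppose that they satisfy \eqref{eq:CDG}. Then there is $l\in{\sf L}_0$ such that $\|h_l-1\|\le\frac12$ and
\[
\sum_NN^{-\gamma}\,\Pb\big(\|H^{(N)}_l-I\|\ge1\big)=\infty\qquad\text{for every }\gamma<1 .
\]
If the fields are independent, then $\limsup_N\|H_l^{(N)}-I\|\ge1$ almost surely.
\end{theorem}

We do not decide whether a specially chosen dependent coupling gives almost sure strong convergence along all integers, for every family of loops.

\section{Words in independent L\'evy processes}\label{s:words}

We use two standard facts. First, if $u$ is uniform on the sphere and $q$ is a convex combination of variables $|\ip u\xi|^2$ with $\|\xi\|\le1$, then
\begin{equation}\label{eq:sphere}
\E q^r\le r!\,N^{-r}\quad(r\ge1),\qquad\text{hence}\qquad\E e^{Nq/2}\le2 .
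\end{equation}
Second, the unit sphere of $\C^d$ has a $\frac14$-net with at most $9^{2d}$ points. The norm of a matrix $M$ is at most twice the maximum over this net of $\Re\ip\xi{M\xi'}$, or of $\|M\xi\|$, or, if $M\ge0$, of $\ip\xi{M\xi}$; see \cite{Ve}.

We also need the effect of one jump on a word. Let $g=g_{\zeta,u}$, let $A_0,\dots,A_n$ be unitary and let $\epsilon_j=\pm1$. Put $R_j=A_0\cdots A_{j-1}$ and $G_j=R_jg^{\epsilon_j}R_j^*$. Then
\begin{equation}\label{eq:insert}
A_0g^{\epsilon_1}A_1\cdots g^{\epsilon_n}A_n=G\,A_0\cdots A_n,\qquad G=G_1\cdots G_n .
\end{equation}
We call $\kappa=n|\vt|$ the \emph{weight} of the jump, and set $q(\xi)=\frac1n\sum_j|\ip{R_ju}\xi|^2$. By Cauchy--Schwarz, $\sum_j\|(G_j^{\pm1}-I)\xi\|\le\kappa\sqrt{q(\xi)}$. Telescoping, and using the identity
\[
G-I=\sum_j(G_j-I)+\sum_{j<k}(G_j-I)G_{j+1}\cdots G_{k-1}(G_k-I),
\]
we obtain
\begin{align}
\|(G^{\pm1}-I)\xi\|&\le\kappa\sqrt{q(\xi)},\label{eq:i1}\\
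\big|\big\langle\xi,\big(G-I-\textstyle\sum_j(G_j-I)\big)\xi'\big\rangle\big|&\le\kappa^2\sqrt{q(\xi)q(\xi')},\label{eq:i2}\\
|\ip\xi{(G-I)\xi'}|&\le(\kappa+\kappa^2)\sqrt{q(\xi)q(\xi')}.\label{eq:i3}
\end{align}

\subsection{Light jumps}

\begin{lemma}\label{lem:light}
Let $Z_p$ be finitely many independent matrices with laws $\mu_{(\alpha_p,b_p,v_p)}$. Let $W(Z)$ be a product of deterministic unitaries and of the $Z_p^{\pm1}$, in which $Z_p^{\pm1}$ occurs $n_p$ times. Let $0<\delta\le1$ and assume that
\[
n_p|\vt|\le\delta\quad v_p\text{-a.e.},\qquad\sum_pn_p|\alpha_p|\le\delta,\qquad\sum_pn_p^2\Big(b_p+\int\vt^2dv_p\Big)\le\delta^2 .
\]
Then $\Pb(\|W(Z)-W(I)\|>96\delta)\le e^{-N}$.
\end{lemma}

\begin{proof}
Fix unit vectors $\xi,\xi'$, and put $\phi=\Re\ip\xi{W\xi'}$ and $\lambda=N/(4\delta)$. We bound $e^{-\lambda\phi}L_pe^{\lambda\phi}$, where $L_p$ is the generator acting on the $p$-th variable.

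The drift contributes at most $\lambda n_p|\alpha_p|$. We have $\sum_a(\partial_{X_a}\phi)^2\le n_p^2/N$. We also have $|\sum_a\partial^2_{X_a}\phi|\le n_p^2$, because $\sum_aX_aAX_a=-\tr(A)I$. So the Brownian part contributes at most $Nb_pn_p^2/\delta^2$.

Let $D$ be the increment of $\phi$ under a jump of weight $\kappa\le\delta$, and let $D_0=\sin\vt\,\partial_{iuu^*}\phi$. With $q=\frac12(q(\xi)+q(W\xi'))$, the bounds \eqref{eq:i2}, \eqref{eq:i3} and $1-\cos\vt\le\vt^2/2$ give $|D|\le2\kappa q$ and $|D-D_0|\le\frac32\kappa^2q$. By \eqref{eq:sphere},
\[
\int\big(e^{\lambda D}-1-\lambda D_0\big)\,du\le\sum_{r\ge2}\Big(\frac\kappa{2\delta}\Big)^r+\frac{3\kappa^2}{8\delta}\le\frac{\kappa^2}{\delta^2}.
\]
Altogether $\sum_pL_pe^{\lambda\phi}\le2Ne^{\lambda\phi}$. Dynkin's formula gives $\E e^{\lambda(\phi(Z)-\phi(I))}\le e^{2N}$, so $\phi(Z)-\phi(I)>48\delta$ with probability at most $e^{-10N}$. A union bound over $9^{4N}\le e^{9N}$ pairs $(\xi,\xi')$ concludes.
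\end{proof}

\subsection{Heavy jumps}

Jumps of large weight cannot be discarded, but they almost commute.

\begin{lemma}\label{lem:heavy}
Let $g_x=g_{\zeta_x,u_x}$, $1\le x\le m$, with deterministic $\zeta_x$ and independent uniform $u_x$. Let $W$ be a word in which $g_x^{\pm1}$ occurs $n_x$ times, with exponent sum $\omega_x$. Put $\kappa_x=n_x|\vt_x|$. Assume that $0<\delta\le1$, that $\kappa_x>\delta$ for all $x$, and that $\sum\kappa_x^2\le N\delta^2$. Then
\[
\Big\|W-I-\sum_x(\zeta_x^{\omega_x}-1)u_xu_x^*\Big\|\le C\delta
\]
with probability at least $1-2e^{-T}$, where $T=\lfloor N\delta^2/\max_x\kappa_x^2\rfloor\ge1$.
\end{lemma}

\begin{proof}
Note that $m\le N$. Relabel so that $\kappa_1\ge\dots\ge\kappa_m$. By Gram--Schmidt orthogonalization and a global rotation, we may assume that
\[
u_x=z_x+\sqrt{1-\|z_x\|^2}\,e_x .
\]
Here $(e_x)$ is the canonical basis, the $z_x$ are independent, and $z_x$ is distributed as the projection of a uniform unit vector on $V_{x-1}=\operatorname{span}(e_1,\dots,e_{x-1})$.

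Let $W_x$ be obtained from $W$ by deleting the letters $g_y$ with $y>x$. We must bound $\sum_x\mathcal E_x$, where
\[
\mathcal E_x=W_x-W_{x-1}-(\zeta_x^{\omega_x}-1)u_xu_x^* .
\]
Write $W_x=GW_{x-1}$ as in \eqref{eq:insert}. The unitaries $R_j$ and $W_{x-1}$ depend only on $z_1,\dots,z_{x-1}$, and they are the identity on $V_{x-1}^\perp$. Define
\[
S_x=\frac13\Big(z_xz_x^*+\frac1{n_x}\sum_jR_jz_xz_x^*R_j^*+\frac1{n_x}\sum_jW_{x-1}^*R_jz_xz_x^*R_j^*W_{x-1}\Big),
\]
and $\Theta=\|\sum_x\kappa_x^2S_x\|$.

Let $\xi,\xi'$ be unit vectors, and put $s_x=\ip\xi{S_x\xi}$ and $s'_x=\ip{\xi'}{S_x\xi'}$. The matrix $\mathcal E_x$ is supported on $V_{x-1}\oplus\C e_x$. We bound its first diagonal block by \eqref{eq:i3}, and its two off-diagonal blocks by \eqref{eq:i1}. The term $(\zeta_x^{\omega_x}-1)u_xu_x^*$ obeys the same bounds, since $|\zeta_x^{\omega_x}-1|\le\kappa_x$. For the last entry, the identity $\|R_ju_xu_x^*R_j^*-e_xe_x^*\|=\|z_x\|$ gives $\|G-g_{\zeta_x^{\omega_x},e_x}\|\le\kappa_x\|z_x\|$. Therefore
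\begin{multline*}
|\ip\xi{\mathcal E_x\xi'}|\le C\Big[(\kappa_x+\kappa_x^2)\sqrt{s_xs_x'}+\kappa_x\sqrt{s_x}\,|\xi'_x|\\
+\kappa_x\sqrt{s'_x}\,|\xi_x|+\kappa_x\|z_x\|\,|\xi_x||\xi_x'|\Big].
\end{multline*}
We have $\kappa_x+\kappa_x^2\le2\kappa_x^2/\delta$ and $\kappa_x^2\|z_x\|^2\le3\Theta$. Summing over $x$ and applying Cauchy--Schwarz,
\[
\Big\|\sum_x\mathcal E_x\Big\|\le C\big(\Theta/\delta+\sqrt\Theta\big).
\]

It remains to show that $\Theta\le C\delta^2$. Split the indices into $B_0=[1,T]$ and $B_k=(2^{k-1}T,2^kT]$ for $k\ge1$. Successive conditioning and \eqref{eq:sphere} give $\E\exp(\frac N2\sum_{B_k}s_x)\le2^{2^kT}$ for each fixed $\xi$. The matrix $\sum_{B_k}S_x$ is supported on a fixed space of dimension at most $2^kT$. A net in that space shows that
\[
\Big\|\sum_{x\in B_k}S_x\Big\|\le C2^kT/N
\]
except with probability $e^{-2^kT}$. These probabilities add up to at most $2e^{-T}$. Finally $T\kappa_1^2\le N\delta^2$, and monotonicity gives $2^kT\max_{B_k}\kappa_x^2\le4\sum_{B_{k-1}}\kappa_x^2$ for $k\ge1$. Hence $\Theta\le C\delta^2$.
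\end{proof}

For the rest of this section, $Y_p$ are independent copies of $Y$ run for times $a_p$. We fix a word $W$ in the $Y_p(a_p)$ in which the $p$-th letter or its inverse occurs $n_p$ times, with exponent sum $\omega_p$.

\begin{proposition}\label{prop:word}
Let $\delta>0$ satisfy $2K\sum_pa_pn_p^2\le\delta^2\le1$. Call a jump $x$ of $Y_p$ \emph{heavy} if $\kappa_x=n_p|\vt_x|>\delta$, and put $\omega_x=\omega_p$. The expected number of heavy jumps is at most $N/2$. Outside events $E$ with $\mathcal S(E)\le C$,
\[
\sum_{x\text{ heavy}}\kappa_x^2\le N\delta^2\qquad\text{and}\qquad\Big\|W-I-\sum_{x\text{ heavy}}(\zeta_x^{\omega_x}-1)u_xu_x^*\Big\|\le C\delta .
\]
\end{proposition}

\begin{proof}
Extract the heavy jumps of each $Y_p$ by \eqref{eq:extract}. The drifts $\alpha_p$ of the remaining factors $Z_p$ satisfy
\[
\sum_pn_p|\alpha_p|\le\sum_pa_pn_p^2\Big(|\alpha|+\delta^{-1}\int\vt^2dv\Big)\le\delta .
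\]
Conditionally on the heavy jumps, Lemma~\ref{lem:light} allows us to delete all the $Z_p$ at a cost $96\delta$, except with probability $e^{-N}$.

The numbers $y_x=\kappa_x^2/\delta^2>1$ form a Poisson process of intensity $N\nu$, where $\nu$ does not depend on $N$ and $\int y\,d\nu\le\frac12$. Put $\bar y_x=\min(1,y_x/N)$. The sum $\sum\bar y_x$ has mean at most $\frac12$ and variance
\[
\beta_N=\E\sum_x\bar y_x^2=\int\min(N,y^2/N)\,d\nu(y).
\]
So $\sum\bar y_x<1$ except with probability $4\beta_N$, and then $\sum\kappa_x^2\le N\delta^2$. In that case Lemma~\ref{lem:heavy} applies conditionally on the times and eigenvalues of the heavy jumps. It fails with probability at most $2e^{-T}\le C\sum\bar y_x^2$. The total failure probability is thus at most $e^{-N}+C\beta_N$. We conclude with the inequality $\sum_k\min(2^{k+1},2^{-k}y^2)\le Cy$.
\end{proof}

\subsection{Traces}

The next estimate uses the stopping argument behind the Hoffmann-J{\o}rgensen inequality and the Hsu--Robbins theorem; see \cite{Gu}.

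\begin{lemma}\label{lem:trace}
Let $\sigma^2=K\sum_pa_pn_p^2$. For every $\eps>0$,
\[
\Pb\big(|\tr W-\E\tr W|>3\eps\big)\le N\sum_pa_p\,v\big(n_p|\vt|>\eps N\big)+\frac{\sigma^4}{N^2\eps^4}.
\]
The sum of the right-hand side over $N$ is at most $\sigma^2/\eps^2+2\sigma^4/\eps^4$.
\end{lemma}

\begin{proof}
Let $M_t$ be the conditional expectation of $\tr W$ given the paths of all the $Y_p$ up to times $ta_p$, for $0\le t\le1$. It is a function of the $Y_p(ta_p)$, namely an average of traces of products in which each of them occurs $n_p$ times. A jump of weight $\kappa$ changes this function by at most $\kappa/N$. Its squared gradient in the $p$-th variable is at most $n_p^2/N^2$. So the predictable quadratic variation of $M$ is at most $\sigma^2/N$.

The first term of the bound accounts for the jumps of weight larger than $\eps N$. Suppose there is none, and let $S$ be the first time when $|M_t-M_0|>\eps$. Then $|M_1-M_0|>3\eps$ forces $S\le1$ and $|M_1-M_S|>\eps$. The first of these events has probability at most $\sigma^2/(N\eps^2)$, and so has the second conditionally on the past of $S$. The last assertion follows from $\sum_{N<y}N\le y^2$.
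\end{proof}

\section{Regular sequences of random matrices}\label{s:reg}

For two sequences of tuples of random matrices, write $X\approx_\eps X'$ if they can be coupled so that the events $\max_i\|X_i-X_i'\|>\eps$ are negligible. Couplings can be glued, so this relation satisfies the triangle inequality.

\begin{definition}
An \emph{elementary} sequence has the form $V\Lambda V^*$, where $V$ is Haar distributed and $\Lambda$ is an independent diagonal matrix with entries in a fixed finite set. The frequency of each value is required to converge to a positive constant, with summable deviation probabilities. A \emph{model} is a tuple of fixed $*$-polynomials in independent elementary sequences. A sequence $X$ is \emph{regular} if for every $\eps>0$ there is a model $X'$ with $X\approx_\eps X'$.
\end{definition}

Polynomials in a regular tuple are regular, and independent regular tuples are jointly regular. A sequence which is $\approx_\eps$ to a regular one for every $\eps$ is regular. The GUE and the unitary Brownian motion at a fixed time are regular. Indeed, their spectral measures converge almost surely, and their spectra converge almost surely to the limiting support \cite{AGZ,Bi,CDK}. Applied to independent matrices, this gives summable deviation probabilities, and it suffices to round the eigenvalues.

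\begin{lemma}\label{lem:reg}
Let $X$ be a regular tuple of unitaries which converges in probability, in non-commutative distribution, to $x$. Then the events $|\,\|P(X)\|-\|P(x)\|\,|>\eps$ are negligible for every $*$-polynomial $P$ and every $\eps>0$.
\end{lemma}

\begin{proof}
The theorem of Collins and Male \cite[Theorem 1.4]{CM} states that an almost surely strongly convergent tuple remains so when independent Haar unitaries are adjoined. Consider a model, taken independent for different $N$. We may permute the entries of each $\Lambda$ independently and uniformly. Every combination of values then has a positive limiting frequency, so the diagonal matrices converge strongly together. Hence the model converges strongly almost surely. By Borel--Cantelli its deviation probabilities are summable.

Now let $X\approx_\eta X'$, where $\eta\le1$ and $X'$ is a model with limit $x'$. Outside negligible events, $\|P(X)-P(X')\|\le C_P\eta$. The normalized Schatten norms of order $2k$ of $P(X)$ and $P(X')$ then differ by at most $C_P\eta$, and so do their limits. Letting $k\to\infty$ gives $|\,\|P(x)\|-\|P(x')\|\,|\le C_P\eta$. It remains to choose $\eta$ small.
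\end{proof}

\begin{proposition}\label{prop:poisson}
Let $\pi$ be a finite measure on $[0,1]\times\U^{r+1}$ with atomless first marginal. Let $(s_x,\zeta_x,t_{x,1},\dots,t_{x,r})_{x\le m}$ be a Poisson process of intensity $N\pi$, listed by increasing $s_x$. Let the $u_x$ be independent and uniform. Then the tuple
\begin{equation}\label{eq:tuple}
\Gamma=g_{\zeta_1,u_1}\cdots g_{\zeta_m,u_m},\qquad\hat H_i=I+\sum_x(t_{x,i}-1)u_xu_x^*\quad(1\le i\le r)
\end{equation}
is regular. Moreover, a matrix with law $\mu_\theta$ is regular for every triplet $\theta$.
\end{proposition}

\begin{proof}
By cutting $[0,1]$ into finitely many intervals, we may assume that the mass of $\pi$ is smaller than any given absolute constant. Let $U$ have columns $u_x$. For an interval $J$ of indices, let $U_J$ be the corresponding submatrix and $L_J$ the strictly upper triangular part of $U_J^*U_J$. The standard bounds on Gaussian singular values \cite{Ve} and a union bound give, outside events with summable probabilities,
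\[
\|U_J^*U_J-I\|\le C\sqrt{(|J|+\log N)/N}\qquad\text{for all }J .
\]
If $J_1,J_2$ are the two halves of $J$, then $\|L_J\|\le\|U_{J_1}^*U_{J_2}\|+\max_i\|L_{J_i}\|$. By iteration,
\begin{equation}\label{eq:tri}
\|L_J\|\le C\sqrt{|J|/N}+C(\log N)^{3/2}N^{-1/2}.
\end{equation}
Thus we may assume that $\|U\|\le2$ and that the full triangular part $L$ has norm at most $\frac18$. With $D=\operatorname{diag}(\zeta_x-1)$, expanding the product gives
\[
\Gamma=I+UD(I-LD)^{-1}U^* .
\]
Cut $[0,1]$ into $k$ intervals of equal mass, with index sets $J_1,\dots,J_k$. By \eqref{eq:tri}, removing the corresponding diagonal blocks from $L$ changes this expression by at most $C/\sqrt k$, for $N$ large. By the same expansion, the result is $\prod_j(I+U_{J_j}D_{J_j}U_{J_j}^*)$.

It is therefore enough to prove the joint regularity of finitely many matrices $\sum_x\varphi(s_x,\zeta_x,t_x)u_xu_x^*$ with $\varphi$ bounded and measurable. By uniform approximation, we may assume that all the $\varphi$ are constant on the classes of a finite partition. Classes of zero mass contain no point and can be ignored. Realize the $u_x$ as the normalized first columns of a complex Ginibre matrix $G$ with entries of variance $1/N$. The column norms tend to $1$ uniformly. Our matrices are then arbitrarily close to $G\varphi(\Lambda)G^*$, where $\Lambda$ lists the classes of the $m$ points, followed by $N-m$ copies of an extra label on which $\varphi=0$. By invariance of $G$ we can replace $\Lambda$ by the elementary matrix $V\Lambda V^*$. Since $G$ is a linear combination of two independent GUE matrices, the first claim follows.

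For the second, write $\mu_\theta$ as a convolution of three laws: a Brownian law with drift, the law of the product of the jumps with $|\vt|>\eta$, and $\mu_{(0,0,v_\eta)}$ with $v_\eta=1_{|\vt|\le\eta}v$. The first two are regular. By Lemma~\ref{lem:light}, the third is $\approx_\eps I$ for $\eta$ small.
\end{proof}

\section{Convergence of the holonomy fields}\label{s:conv}

\subsection{On rectangular grids}\label{s:grid}

Let $R$ be a rectangle. We take axes along its sides and its lower left corner as base point. The total variations of the two coordinates along a path $c$ are denoted by $\ell_1(c)$ and $\ell_2(c)$.

Cut $R$ into \emph{plaquettes} by finitely many horizontal and vertical lines. Give each plaquette an arrow, which crosses either its top edge or its right edge. Following the arrows from $p$ until we leave $R$ gives the \emph{string} of $p$. The edges crossed by no arrow form a spanning tree, because each vertex other than the base point is joined by exactly one of them to its left or lower neighbour. Let $\lambda_p$ be the lasso of $p$ attached at its lower left corner. When all arrows point up we write $\lambda_p^0$.

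\begin{lemma}\label{lem:grid}
Let $c$ be a loop in the grid, joined to the base point along the tree if necessary.
\begin{enumerate}
\item The loop $c$ is a word in the $\lambda_p$ in which the number $n_p$ of occurrences of $\lambda_p^{\pm1}$ is the number of times $c$ crosses the string of $p$. The loop $\partial R$ is the product of all the $\lambda_p$ in some order.
\item The arrows can be chosen so that $\sum_p|p|\,n_p^2\le\ell_1(c)\ell_2(c)$.
\item One has $\lambda_p=\sigma_p\lambda_p^0\sigma_p^{-1}$, where $\sigma_p^{-1}$ is a product of distinct lassos $\lambda^0_{p'}$ with $p'$ in columns strictly to the left of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges upwards or leftwards. Let $\beta_e$ be the edge $e$ closed up through the tree, so that $\beta_e=1$ for tree edges. If $p$ has bottom, right, top and left edges $\mathsf b,\mathsf r,\mathsf t,\mathsf l$, then $\beta_{\mathsf r}\beta_{\mathsf t}=\beta_{\mathsf b}\lambda_p\beta_{\mathsf l}$, and one of $\beta_{\mathsf r},\beta_{\mathsf t}$ is trivial. By induction, $\beta_e$ is the product, in some order, of those $\lambda_p$ whose string crosses $e$. This proves 1.

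Choose the arrows successively from the upper right corner, so as to minimize each $n_p$. Let $V_i$ be the number of horizontal steps of $c$ in column $i$, and $V'_j$ the number of its vertical steps in row $j$. Comparison with the two straight strings gives $n_p^2\le\min(V_i,V_j')^2\le V_iV_j'$ for $p=(i,j)$. Summing proves 2. This is the classical argument for the Gagliardo--Nirenberg inequality.

Finally, $\sigma_p$ goes to the lower left corner of $p$ along the first tree, hence monotonically, and returns along the second. Its edges outside the second tree are horizontal, are traversed rightwards, and lie in distinct columns to the left of $p$. This proves 3.
\end{proof}

Every rectifiable loop $c$ in $R$ has \emph{rectilinear approximations} $c^j$. By this we mean loops drawn on grids in $R$, whose variations $\ell_1,\ell_2$ are at most those of $c$, and such that $H_{c^j}\to H_c$ in probability for every $N$. To construct them, first approximate $c$ by inscribed polygons, and then replace each segment by a staircase lying on one side of it. By the lasso rule, one such replacement multiplies the holonomy by a conjugate of a variable distributed as $Y_a^{\pm1}$, where $a$ is the area between the segment and the staircase. By \eqref{eq:L2}, the total error tends to zero if the steps are small enough.

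\begin{proof}[Proof of Theorem~\ref{th:as}]
Let $l^j$ be rectilinear approximations of $l$. By Lemmas~\ref{lem:grid} and~\ref{lem:trace}, with $\sigma^2\le K\ell(l)^2$, the sum $\sum_N\Pb(|\tr H_{l^j}-\E\tr H_{l^j}|>3\eps)$ is bounded uniformly in $j$. By the portmanteau theorem and Fatou's lemma, the same sum is finite for $l$. Finally $\E\tr H_l\to\tau(h_l)$ by \eqref{eq:CDG}.
\end{proof}

\subsection{In a convex cell}

Different loops require different arrows. The following lemma will compare the jumps seen in two lasso bases.

\begin{lemma}\label{lem:frame}
Let $m\le N$ and let $(u_x)_{x\le m}$ be adapted to a filtration $(\mathcal F_x)$, with $u_x$ uniform and independent of $\mathcal F_{x-1}$. Let $A_x$ be $\mathcal F_{x-1}$-measurable, with $\|A_x\|\le2$ and $\|A_x\|_2\le\delta$. Then the matrix with columns $A_xu_x$ has squared norm at most $C(\delta^2+m/N)$, except with probability $e^{-N\delta^2/4}+Ce^{-N/C}$.
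\end{lemma}

\begin{proof}
Multiply the $u_x$ by independent radii to get complex Gaussian vectors $\gamma_x$ with covariance $I/N$. All radii exceed $\frac12$ except with probability $Ce^{-N/C}$, so it suffices to treat the columns $A_x\gamma_x$. For a vector $S$ and a matrix $B$ with $\|B\|^2\le\beta<N/\lambda$, Gaussian integration gives
\[
\E e^{\lambda\|S+B\gamma\|^2}=\frac{\exp\big(\lambda\ip S{(I-\lambda BB^*/N)^{-1}S}\big)}{\det(I-\lambda BB^*/N)}\le e^{\lambda'(\|S\|^2+\|B\|_2^2)},
\]
where $1/\lambda'=1/\lambda-\beta/N$. Fix a unit vector $\xi\in\C^m$. Apply this for $x=m,\dots,1$, with $B=\xi_xA_x$ and $\beta=4|\xi_x|^2$, starting from $\lambda=N/8$. The parameter never exceeds $N/4$, so
\[
\E\exp\Big(\frac N8\Big\|\sum_x\xi_xA_x\gamma_x\Big\|^2\Big)\le e^{N\delta^2/4}.
\]
Hence this squared norm exceeds $4\delta^2+40m/N$ with probability at most $e^{-N\delta^2/4-5m}$. A net with $9^{2m}\le e^{5m}$ points concludes.
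\end{proof}

\begin{proposition}\label{prop:cell}
Let $Q$ be a convex polygon contained in a rectangle $R$ with sides $d_1,d_2$. Let $o\in\partial Q$ be the point of $Q$ closest to the lower left corner of $R$. Let $c_1,\dots,c_r$ be rectifiable loops in $Q$ based at $o$, and assume that
\[
\delta_i^2:=2K\big(\ell_1(c_i)+2d_1\big)\big(\ell_2(c_i)+2d_2\big)\le1 .
\]
Then, on an extension of the probability space, there are matrices $\hat H_i$ such that $(H_{\partial Q},\hat H_1,\dots,\hat H_r)$ is regular and the events $\|H_{c_i}-\hat H_i\|>C\delta_i$ are negligible.
\end{proposition}

It matters that $C$ does not depend on $r$ and that $H_{\partial Q}$ is kept exactly.

\begin{proof}
\emph{Step 1: reduction to a grid.} Let $\rho$ be the nearest point projection onto $Q$. For polygonal loops based at the corner of $R$, put $H^Q_c=H_{\rho(c)}$. The maps $(1-s)\rho+s\,\mathrm{id}$, $0<s\le1$, are piecewise affine homeomorphisms. Letting $s\to0$ and using continuity in probability, we see that $H^Q$ satisfies the lasso rule with the areas $|F\cap Q|$. Moreover $H^Q_{\partial R}=H_{\partial Q}$, and $\rho$ collapses the segment from the corner to $o$.

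Conjugate $c_i$ by this segment and apply the construction of Section~\ref{s:grid}. We get grid loops $c_i^j$ with $H^Q_{c_i^j}\to H_{c_i}$ in probability and $2K\ell_1(c^j_i)\ell_2(c^j_i)\le\delta_i^2$. For each $j$, fix a grid carrying all of them. Realize the $H^Q_{\lambda_p^0}$ as the terminal values of independent processes $Y_p$ run for times $a_p=|p\cap Q|$. Let $g_{\zeta_x,u_x}$ denote the jumps of these processes.

\emph{Step 2: one loop.} Fix $i$ and $j$, and write $\delta=\delta_i$. Choose arrows for $c_i^j$ as in Lemma~\ref{lem:grid}, and put $T_p=H^Q_{\sigma_p}$. This matrix depends only on the columns to the left of $p$. By conditioning on successive columns, the processes $T_pY_pT_p^*$ are again independent copies of $Y$. Their terminal values are the $H^Q_{\lambda_p}$, and their jump vectors are $u'_x=T_pu_x$.

Apply Proposition~\ref{prop:word} to these processes. Let $U$ and $U'$ have columns $u_x$ and $u_x'$, with $x$ heavy, and let $D=\operatorname{diag}(\zeta_x^{\omega_x}-1)$. Outside events with $\mathcal S\le C$,
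\[
\|H^Q_{c_i^j}-I-U'DU'^*\|\le C\delta,\qquad\sum_{x\text{ heavy}}\kappa_x^2\le N\delta^2 .
\]

We now replace $U'$ by $U$. The matrix $T_p^{-1}$ has law $\mu_{a\theta}$ with $a\le|Q|$, so $\E\|T_p-I\|_2^2\le\delta^2/4$ by \eqref{eq:L2}. Lemma~\ref{lem:trace} for a one-letter word gives $\Pb(\|T_p-I\|_2>\delta)=O(N^{-2})$, uniformly in $p$ and $j$. Since $T_p$ is independent of $Y_p$, the probability that some heavy jump belongs to a plaquette with $\|T_p-I\|_2>\delta$ is $O(1/N)$.

Condition on the times and eigenvalues of the heavy jumps, and assume that $\sum\kappa_x^2\le N\delta^2$. List these jumps column by column from the left. For $k\ge0$, let $m_k$ be the number of those with $2^{-k}<\min(2,\kappa_x)\le2^{1-k}$. At most $2+\log_2(1/\delta)$ of these classes are nonempty. Apply Lemma~\ref{lem:frame} to each class, with $A_x=(T_p-I)1_{\|T_p-I\|_2\le\delta}$. Since $|D_{xx}|\le\min(2,\kappa_x)$, we obtain
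\[
\|(U'-U)D\|^2\le C\sum_k4^{-k}(\delta^2+m_k/N)\le C\delta^2,
\]
and likewise with $D^*$. Each of $U,U'$ has at most $N$ independent uniform columns, so its norm is at most $C$ except with exponentially small probability. Consequently
\begin{equation}\label{eq:cell}
\|H^Q_{c_i^j}-I-UDU^*\|\le C\delta_i
\end{equation}
outside events $E^{i,j}$ with $\sup_j\mathcal S(E^{i,j})<\infty$.

\emph{Step 3: all loops together.} Concatenate the $Y_p$ in the order in which the $\lambda_p^0$ appear in $\partial R$. This gives a copy of $Y$ on $[0,|Q|]$ with terminal value $H_{\partial Q}$. Extract the jumps which are heavy for at least one $i$. Mark such a jump by $t_{x,i}=\zeta_x^{\omega_x}$ if it is heavy for $i$, the exponent being that of $c_i^j$, and by $t_{x,i}=1$ otherwise. The marked jumps form a Poisson process of intensity $N\pi_j$, where $\pi_j$ does not depend on $N$ and has mass at most $r/2$. After a monotone change of time, the first marginal of $\pi_j$ is a multiple of Lebesgue measure on $[0,1]$.

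The approximants in \eqref{eq:cell} are exactly the matrices $\hat H_i$ of \eqref{eq:tuple} for $\pi_j$. By \eqref{eq:extract}, $H_{\partial Q}=Z\Gamma$, where $Z$ is independent of that tuple and has law $\mu_{|Q|\theta-\theta(\pi_j)}$.

\emph{Step 4: the limit $j\to\infty$.} Along a subsequence, $\pi_j$ converges weakly to a measure $\pi$ with atomless first marginal. Its $\zeta$-marginal is at most $|Q|v$ on $\U\setminus\{1\}$. For fixed $N$, the tuple \eqref{eq:tuple} for $\pi_j$ converges in law to the one for $\pi$, since it is a continuous function of a configuration with distinct times. The law of $Z$ converges to $\mu_{|Q|\theta-\theta(\pi)}$, as one sees on Fourier coefficients.

By tightness and diagonal extraction, the joint laws of these matrices and of the holonomies converge for every $N$. In the limiting coupling we still have $H_{\partial Q}=Z\Gamma$, so $(H_{\partial Q},\hat H_1,\dots,\hat H_r)$ is regular by Proposition~\ref{prop:poisson}. The portmanteau theorem and Fatou's lemma give
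\[
\mathcal S\big(\|H_{c_i}-\hat H_i\|>C\delta_i\big)\le\sup_j\mathcal S(E^{i,j})<\infty .\qedhere
\]
\end{proof}

\subsection{On rectifiable loops}

Fix a square $S$, and take one of its corners as base point. A \emph{subdivision} of $S$ is obtained by repeatedly cutting a convex cell along a chord. Its \emph{skeleton} is the union of the boundaries of the cells.

\begin{lemma}\label{lem:cut}
Given a subdivision and points $o_Q\in\partial Q$, there are paths $t_Q$ in the skeleton from the base point to $o_Q$ with the following properties. The loops $t_Q\,\partial Q\,t_Q^{-1}$ generate the fundamental group of the skeleton. The families $(H_{t_Qct_Q^{-1}})_{c\subset Q}$ are independent, and each has the law of the field based at $o_Q$ restricted to $Q$.
\end{lemma}

\begin{proof}
A change of base point along $\partial Q$ preserves both properties, so the positions of the $o_Q$ do not matter. We argue by induction on the number of cuts. When $Q$ is cut into $Q'$ and $Q''$, move $o_Q$ to an endpoint of the chord. The independence property splits the family of $Q$ into independent subfamilies for $Q'$ and $Q''$. The two new lassos generate the old one, and each of them traverses the new edge exactly once. Together with the other lassos, they therefore generate the new fundamental group.
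\end{proof}

\begin{lemma}\label{lem:thin}
Consider finitely many rectifiable loops in $S$, based at the corner and of total length $\ell$, and let $\eta>0$. There are $d>0$, a subdivision of $S$, and rectangles $R_Q\supset Q$ with sides $d_1=2d$ and $d_2=\eta d$, such that the following holds. The loops split into at most $(2\ell+2)/d$ arcs $\gamma$, each lying in a cell $Q$ with its endpoints on $\partial Q$. Moreover $\sum_\gamma\ell_2(\gamma)\le\eta$, where $\ell_2(\gamma)$ is computed in the axes of $R_Q$.
\end{lemma}

\begin{proof}
Parametrize the loops by arc length. Their union is a rectifiable set, so it has an approximate tangent line at almost every point \cite[3.2.19]{Fe}. Hence there is a Borel field $\mathbf n$ of unit vectors such that $\dot l(t)\perp\mathbf n(l(t))$ for each loop $l$ and almost every $t$. By Lusin's theorem, $\mathbf n$ is uniformly continuous on a compact set outside which the loops have length at most $\eta/2$. If $d$ is small, we can thus attach to each square $B$ of any square grid of mesh $d$ a unit vector $\mathbf n_B$ so that
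\[
\sum_B\sum_l\int_{l(t)\in\operatorname{int}B}|\dot l(t)\cdot\mathbf n_B|\,dt\le\eta .
\]
Take $d$ so small that, in addition, there are at most $1/d$ loops.

By the Banach indicatrix formula, a path meets a uniformly shifted family of parallel lines with spacing $d'$ on average $V/d'$ times, where $V$ is its variation in the normal direction. So we can place the grid so that the loops meet it at most $2\ell/d$ times. Then we can slice each $B\cap S$ into strips of width $\eta d$ orthogonal to $\mathbf n_B$, with at most $\eta/(\eta d)=1/d$ further meeting times in total. Cutting the loops at all these times gives the required arcs.
\end{proof}

\subsection{Proof of Theorem~\ref{th:strong}}

After a change of base point, the loops are based at a corner of a square containing them. Fix a small $\eta>0$ and apply Lemma~\ref{lem:thin}. Choose the $o_Q$ as in Proposition~\ref{prop:cell} and the $t_Q$ as in Lemma~\ref{lem:cut}. Close each arc $\gamma\subset Q$ into a loop $c_\gamma$ based at $o_Q$, using two simple arcs of $\partial Q$. Put
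\[
H_\gamma=H_{t_Qc_\gamma t_Q^{-1}},\qquad Y_Q=H_{t_Q\partial Q\,t_Q^{-1}} .
\]
Each $H_{l_i}$ is an alternating product of matrices $H_\gamma$ and of holonomies of loops in the skeleton. The latter are words in the $Y_Q$. Each $H_\gamma$ occurs only once.

By convexity, the variations of $\partial Q$ are at most $2d_1$ and $2d_2$. The parameter of $c_\gamma$ in Proposition~\ref{prop:cell} therefore satisfies
\[
\delta_\gamma^2\le2K\big(\ell(\gamma)+12d\big)\big(\ell_2(\gamma)+6\eta d\big).
\]
There are at most $(2\ell+2)/d$ arcs, so Cauchy--Schwarz gives
\[
\sum_\gamma\delta_\gamma\le C(1+\ell)\sqrt{K\eta}.
\]
For small $\eta$, we may apply Proposition~\ref{prop:cell} independently in each cell. The $Y_Q$ and the resulting $\hat H_\gamma$ are jointly regular. Replace each $H_\gamma$ by $\hat H_\gamma$ and leave the words in the $Y_Q$ unchanged. This gives a regular tuple $(\hat H_{l_i})_i$. All the original factors are unitary, so outside negligible events
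\[
\|H_{l_i}-\hat H_{l_i}\|\le\prod_\gamma(1+C\delta_\gamma)-1\le e^{C(1+\ell)\sqrt{K\eta}}-1 .
\]
Since $\eta$ is arbitrary, $(H_{l_1},\dots,H_{l_k})$ is regular. Lemma~\ref{lem:reg} and \eqref{eq:CDG} complete the proof.\qed

\section{Optimality}\label{s:opt}

In this section $Y=Y^{(N)}$ are arbitrary processes as in Theorem~\ref{th:sharp}, with L\'evy measures $\Pi=\Pi_N$. The dimension $N$ is large. The constants $c,C>0$ may depend on the sequence of processes, but not on $N$. We shall see that two jumps in a tiny region can create an outlier, through a high power of their commutator $[g,g']=gg'g^{-1}g'^{-1}$.

By invariance, $\E Y_t=e^{t\psi_N}I$ with $\Re\psi_N\le0$. Integrating the convergence of $\E\tr Y_t$ against $e^{-t}dt$ shows that $\psi_N$ converges. Hence
\begin{equation}\label{eq:psi}
\E\|Y_t-I\|_2^2\le Ct,\qquad\int\|g-I\|_2^2\,d\Pi\le-2\Re\psi_N\le C .
\end{equation}

\subsection{Jumps which do not commute}

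\begin{lemma}\label{lem:comm}
For every large $N$ there are an integer $0\le j\le C\log N$, a power of two $M\le C2^j$, and a conjugation-invariant set $\mathcal L\subset U(N)$, such that $c/\log N\le4^{-j}\Pi(\mathcal L)\le C$ and
\[
\Pb\big(\|[g,g']^M-I\|\ge\sqrt2\big)\ge c/\log N
\]
for independent $g,g'$ with law $\Pi(\,\cdot\mid\mathcal L)$.
\end{lemma}

\begin{proof}
Let $F(g)=\tr|g-I|^4-8\|g-I\|_2^4$. We claim that, uniformly in $N$ and $t\le1$,
\begin{equation}\label{eq:F}
\E F(Y_t)=t\int F\,d\Pi+O(t^2).
\end{equation}
Since $F$ vanishes to order four at $I$, the derivative at $t=0$ is as stated. It remains to bound the second derivative. The function $F$ is a fixed combination of $1$ and of the real parts of $\tr g$, $(\tr g)^2$, $|\tr g|^2$ and $\tr g^2$. By Cauchy--Schwarz and invariance,
\[
\|\E[(Y_t-I)\otimes(Y_t-I)]\|\le\E\|Y_t-I\|_2^2,
\]
and the same holds with $\overline{Y_t}$ in the second factor. So the semigroups $\E[Y_t\otimes Y_t]$ and $\E[Y_t\otimes\overline{Y_t}]$ have generators of norm at most $C$. This handles all terms except $\tr g^2$. If $\psi_\pm$ are the eigenvalues of the first generator on symmetric and antisymmetric tensors, then
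\[
\E\tr Y_t^2=\tfrac{N+1}2e^{t\psi_+}-\tfrac{N-1}2e^{t\psi_-}.
\]
Since $\E\tr Y_t^2-1=2(\E\tr Y_t-1)+\E\tr(Y_t-I)^2=O(t)$, the quantity $N(\psi_+-\psi_-)$ is bounded. So is the second derivative, which proves \eqref{eq:F}.

The same expansion holds for the rank-one process of Section~\ref{s:def}, for which the integral equals $(1-8/N)\int|\zeta-1|^4dv$. By \eqref{eq:CDG}, $\E F(Y_t)$ has the same limit for both processes. Letting $N\to\infty$ and then $t\to0$ yields $\int F\,d\Pi_N\to\int|\zeta-1|^4dv>0$.

Put $r(g)=\|g-\tr g\|_2^2\le\|g-I\|_2^2$. The inequality $|z+z'|^4\le8|z|^4+8|z'|^4$ gives $F(g)\le8\|g-\tr g\|^2r(g)$. With \eqref{eq:psi}, this provides $\eta>0$ such that
\[
\int_{\|g-\tr g\|\ge\eta}r\,d\Pi\ge c .
\]
On this set $\eta^2/N\le r\le1$. By the pigeonhole principle, its part $\mathcal L$ where $4^{-j-1}<r\le4^{-j}$ has the required measure for some $j\le C\log N$.

Condition on $g$ and on the spectrum of $g'$. Let $\xi$ be a unit eigenvector of $g$ whose eigenvalue $\zeta$ satisfies $|\zeta-\tr g|\ge\eta$, so that $\|g-\zeta\|_2\ge\eta$. Let $\xi'$ be the component of $g'\xi$ orthogonal to $\xi$. Then $(gg'-g'g)\xi=(g-\zeta)\xi'$. The vector $\xi'$ is isotropic in $\xi^\perp$, and the fourth moments of a uniform vector give
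\[
\E\|\xi'\|^2=\tfrac N{N+1}r(g'),\qquad\E\|\xi'\|^4\le\E\|(g'-\tr g')\xi\|^4\le2r(g')^2 .
\]
Thus $\|(g-\zeta)\xi'\|^2$ has mean at least $\eta^2r(g')$ and second moment at most $32r(g')^2$. By the Paley--Zygmund inequality, with probability at least $c$ the commutator has an eigenvalue $e^{i\varphi}$ with $c2^{-j}\le|\varphi|\le\pi$. Then $M|\varphi|\in[\pi/2,\pi]$ for some power of two $M\le C2^j$. There are $O(\log N)$ possible values of $M$, and we choose the most likely.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

Fix a small $\eps>0$ and put $\eps_k=\eps2^{-k}$ for $k\ge1$. Let $N_k$ increase fast enough. For $N\in[N_k,2N_k]$, the pair $(j,M)$ of Lemma~\ref{lem:comm} takes $O(\log^2N_k)$ values. So it takes some value $(j_k,M_k)$ on a set $I_k$ of at least $cN_k/\log^2N_k$ dimensions. Put $a_k=\eps_k^24^{-j_k}$, so that $M_k\sqrt{a_k}\le C\eps_k$.

Let $s_k,s_k'$ be the boundaries of triangles of area $a_k$ with apex at the origin, lying in pairwise disjoint sectors of opening $2^{-k}$. Their lengths can be taken at most $C\sqrt{2^ka_k}$. Hence the infinite concatenation
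\[
l=\prod_{k\ge1}[s_k,s_k']^{M_k}
\]
is rectifiable, and it is the limit of its partial products.

Apply Proposition~\ref{prop:word} to a commutator of two rank-one processes. The exponent sums vanish, so Theorem~\ref{th:strong} gives $\|h_{[s_k,s_k']}-1\|\le C\sqrt{a_k}$. By the triangle inequality and continuity in distribution, $\|h_l-1\|\le C\eps\le\frac12$.

Now let $N\in I_k$. By the lasso rule, the holonomies of the triangles are terminal values of independent copies of $Y$. Consider the event that the copies attached to $s_k$ and $s_k'$ each have exactly one jump in $\mathcal L$, say $g$ and $g'$, and that $\|[g,g']^{M_k}-I\|\ge\sqrt2$. By Lemma~\ref{lem:comm}, it has probability at least $c\eps_k^4/\log^3N$.

Condition on this event and on $g,g'$. As in \eqref{eq:extract}, $H_{s_k}=Zg$ and $H_{s_k'}=Z'g'$, where the laws of $Z,Z'$ are unaffected by the conditioning. Choose a unit vector $\xi$ with $\|([g,g']^{M_k}-I)\xi\|\ge\sqrt2$.

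Apart from $g$ and $g'$, each letter $X$ in $H_l$ is conjugation-invariant and comes from a triangle of some area $a$. It satisfies $|\E\tr X|\ge e^{-Ca}$, because removing jumps can only increase $\Re\psi_N$. Scalar phases cancel in commutators, so we may assume that $\E\tr X>0$. Then $\E\|(X^{\pm1}-I)\xi'\|^2\le Ca$ for every deterministic unit vector $\xi'$. Delete these letters one occurrence at a time, starting from the right, first in a partial product and then in the limit. We get
\[
\E\big\|H_l\xi-[g,g']^{M_k}\xi\big\|\le C\sum_iM_i\sqrt{a_i}\le C\eps .
\]
For $\eps$ small, it follows that $\|H_l-I\|\ge1$ with conditional probability at least $\frac12$. Therefore
\[
\sum_{N\in I_k}N^{-1+1/k}\,\Pb\big(\|H^{(N)}_l-I\|\ge1\big)\ge\frac{c\,\eps_k^4N_k^{1/k}}{\log^5N_k}\ge1,
\]
provided $N_k$ was chosen large enough. The sets $I_k$ are disjoint, so the series of the theorem diverges for every $\gamma<1$. The last assertion is the Borel--Cantelli lemma with $\gamma=0$.\qed

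\begin{remark}\label{rem:ab}
Theorem 4.1 of \cite{CDG} transfers convergence in probability from L\'evy processes on closed subgroups of $U(N)$ to their fields, under the condition $1-\Re\E\tr Y_t\le Ct$. Remark 4.2 there asks for an almost sure version. Theorem~\ref{th:as} provides it for the fields of their main theorem, but it is false in general.

Let $\mathcal P$ be a standard Poisson process, $k=\lfloor\frac14\log_2N\rfloor$, and $Y_t=\exp(i2^{-k}\mathcal P(2^kt))I$. These scalar processes satisfy the condition and converge almost surely to $e^{it}$, for any coupling. Let $l=\prod_js_j^{2^j}$, with triangles as above of areas $16^{-j}$. This loop is rectifiable. The $k$-th triangle has no jump with probability tending to one. It has exactly one jump with probability of order $8^{-k}\ge N^{-3/4}$, and this multiplies $H_l$ by $e^i$, independently of the other factors. So $\tr H_l$ does not converge almost surely when the fields are independent.
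\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.

\bibitem{AS} M.~Anshelevich and A.~N. Sengupta. Quantum free Yang--Mills on the plane. \emph{J. Geom. Phys.} 62 (2012).

\bibitem{BCC} M.~Banna, M.~Capitaine and G.~C\'ebron. Strong convergence of multiplicative Brownian motions on the general linear group. arXiv:2507.13922.

\bibitem{Bi} P.~Biane. Free Brownian motion, free stochastic calculus and random matrices. In \emph{Free probability theory}, Fields Inst. Commun. 12, 1997.

\bibitem{Ce} G.~C\'ebron. Matricial model for the free multiplicative convolution. \emph{Ann. Probab.} 44 (2016).

\bibitem{CDG} G.~C\'ebron, A.~Dahlqvist and F.~Gabriel. The generalized master fields. \emph{J. Geom. Phys.} 119 (2017). Numbering as in arXiv:1601.00214.

\bibitem{CDK} B.~Collins, A.~Dahlqvist and T.~Kemp. The spectral edge of unitary Brownian motion. \emph{Probab. Theory Related Fields} 170 (2018). arXiv:1502.06186.

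\bibitem{CM} B.~Collins and C.~Male. The strong asymptotic freeness of Haar and deterministic matrices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014). arXiv:1105.4345.

\bibitem{Fe} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Ga} F.~Gabriel. Planar Markovian holonomy fields. arXiv:1501.05077.

\bibitem{Gu} A.~Gut. \emph{Probability: a graduate course}. Springer, 2005.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005).

\bibitem{Le10} T.~L\'evy. \emph{Two-dimensional Markovian holonomy fields}. Ast\'erisque 329, 2010.

\bibitem{Le17} T.~L\'evy. \emph{The master field on the plane}. Ast\'erisque 388, 2017.

\bibitem{Li} M.~Liao. \emph{L\'evy processes in Lie groups}. Cambridge University Press, 2004.

\bibitem{Si} I.~M. Singer. On the master field in two dimensions. In \emph{Functional analysis on the eve of the 21st century}, 1995.

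\bibitem{Ve} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed sensing}, Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
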